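\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Pac}{\PP^{\textup{!`}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cotens}{\mathbin{\square}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}

\title{Fibrations and properness in the homotopy theory of homotopy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model category, properness, operad, Koszul duality}

\begin{document}

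\begin{abstract}
We study the fibrations of Vallette's model category of conilpotent coalgebras over the Koszul dual of an operad. For a homogeneous Koszul operad, we prove that three properties are equivalent: the model category is proper; its fibrations are the pullbacks of infinity-epimorphisms; the enveloping algebras of free algebras are Koszul. Under the last condition, and also for inhomogeneous operads, the fibrations are exactly the relatively cofree morphisms. This description fails for Poisson algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since Quillen's work on rational homotopy theory, coalgebras have served as models for the homotopy theory of algebras. Hinich \cite{Hinich01} and Lef\`evre-Hasegawa \cite{LH03} removed the connectivity assumptions for Lie and associative algebras. Vallette \cite[Theorem~2.1]{V} then treated any Koszul operad $\PP$. Conilpotent dg $\Pac$-coalgebras form a left proper model category, Quillen equivalent to that of dg $\PP$-algebras, and its fibrant objects are the quasi-free coalgebras, that is the homotopy $\PP$-algebras. The construction has since been extended to arbitrary twisting morphisms \cite{DCH16}, to curved cooperads \cite{LG19} and to positive characteristic \cite{LGRL23}.

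\smallskip

This theorem leaves two questions open. The first is to \emph{describe the fibrations}. They are defined by a lifting property, and they are identified in \cite{V} only between fibrant objects, where they are the $\infty$-epimorphisms. The second is whether the model category is \emph{right proper}, so that pullbacks along fibrations are homotopy pullbacks.

\smallskip

There is a natural candidate for the fibrations. Call a morphism \emph{relatively cofree} if, differentials forgotten, it is a projection $Y\times\Pac(V)\to Y$. Descriptions of this kind are due to Positselski \cite[Section~9.3]{Pos11} for coassociative coalgebras and, in the dual language of pro-Artinian algebras, to Pridham \cite[Section~4]{Pri10} for cocommutative ones. One would hope that, for every Koszul operad, the model category is proper and its fibrations are the relatively cofree morphisms. We show that both statements are false in general, and we prove them under one further Koszul property. We call $\PP$ \emph{$\partial$-Koszul} when the enveloping algebras of the free algebras over its quadratic part $q\PP$ are Koszul algebras.

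\begin{theointro}[\ref{thm:main}]
If $\PP$ is $\partial$-Koszul, the model category of conilpotent dg $\Pac$-coalgebras is proper, and it is generated by morphisms between finite dimensional coalgebras. Its fibrations are the relatively cofree morphisms, and each of them is a pullback of an $\infty$-epimorphism.

Conversely, let $\PP$ be a homogeneous Koszul operad. If the model category is right proper, or if every fibration is a pullback of an $\infty$-epimorphism, then $\PP$ is $\partial$-Koszul.
\end{theointro}

The condition is due to Khoroshkin \cite{Kho18}, who showed that it governs the Poincar\'e--Birkhoff--Witt property of enveloping algebras over the dual operad. It holds for commutative, Lie, associative, permutative and Leibniz algebras. It also holds for every augmented operad if one takes the bar construction as Koszul dual. It fails for Poisson, pre-Lie and Zinbiel algebras. Without it, fibrations need not be recognizable from the underlying graded coalgebras.

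\begin{theointro}[\ref{thm:poisson}]
For the Poisson operad, there is a relatively cofree morphism which is not a fibration.
\end{theointro}

These results bear on the original proof. The factorization axiom is deduced in \cite{V} from Lemma~B.1 there, which asserts that certain pullbacks of the bar-cobar unit are weak equivalences. For a homogeneous operad, we show that this lemma holds exactly in the $\partial$-Koszul case. So it is false for Poisson algebras, for example. Vallette's theorem itself is correct, and we include a short proof which avoids the lemma.

\smallskip

Two ideas are borrowed from elsewhere. Testing properness on products with a cofree coalgebra is modelled on Rezk's criterion for simplicial algebras \cite{Rezk02}. Relatively cofree morphisms play the role of Cisinski's naive fibrations \cite{Cis06}. Two points are left open. For inhomogeneous operads, we only obtain a weaker necessary condition for properness; it is enough to exclude Batalin--Vilkovisky algebras. We also do not characterize the operads for which all relatively cofree morphisms are fibrations.

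\smallskip\noindent
\textbf{Layout.} Section~1 fixes the notation. In Section~2, we state the main theorem and prove its direct part. Section~3 proves the converse and Section~4 treats examples. The appendix contains the homological algebra of cofree comodules.

\smallskip\noindent
\textbf{Prerequisites.} We use the operadic calculus of \cite{LV12} freely.

\smallskip\noindent
\textbf{Framework.} The ground field $\KK$ has characteristic $0$. Complexes are unbounded and homologically graded. Operads and cooperads vanish in arity $0$, but comodules need not. We identify an $\Sy$-module with its Schur functor.

\section{Recollections}

\subsection{Koszul operads}
We fix a Koszul operad $\PP=\PP(E,R)$ in the quadratic-linear sense of \cite[Appendix~A]{GCTV12} and \cite[Section~1]{V}. It is \emph{homogeneous} when it equals its quadratic part $q\PP$. We write $\CC:=\Pac=\I\oplus\bar\CC$. This cooperad is connected weight graded, and its differential $d_\varphi$ lowers the weight by one; $d_\varphi=0$ in the homogeneous case. The filtration of $\PP$ by the number of generators satisfies $\gr\PP\cong q\PP$. The Koszul complex $\CC\circ_\kappa q\PP$, formed without $d_\varphi$, has homology $\I$.

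\subsection{Coalgebras}
A \emph{coalgebra} is a conilpotent dg $\CC$-coalgebra $\Delta:X\to\CC(X)$. A \emph{graded coalgebra} is the same structure with all differentials forgotten. A coalgebra is \emph{quasi-free} when its graded coalgebra is cofree. We write $\bar\Delta:X\to\bar\CC(X)$ for the reduced coproduct and $\Prim X$ for its kernel. A coalgebra is \emph{trivial} when $\bar\Delta=0$.

The weight filtration $\Prim X=F_0X\subset F_1X\subset\cdots$ is exhaustive, stable under $d$, and satisfies $\bar\Delta(F_nX)\subset\bar\CC(F_{n-1}X)$ \cite[Proposition~2.2]{V}. Induction on $n$ gives two facts, in both the dg and the graded setting.
\begin{itemize}
\item[(C1)] A morphism which is injective on primitive elements is injective.
\item[(C2)] Every coalgebra is the directed union of its finite dimensional subcoalgebras.
\end{itemize}
Colimits are computed on the underlying modules, so both categories are locally finitely presentable. For two subcoalgebras $Z,Z'$, the inclusion $Z\subset Z+Z'$ is a pushout of $Z\cap Z'\subset Z'$. Hence every injection is a transfinite composite of pushouts of injections between finite dimensional objects.

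\subsection{Bar and cobar constructions}
Let $\Omega\dashv\B$ be the bar-cobar adjunction of $\kappa:\CC\to\PP$. We give dg $\PP$-algebras the model structure of \cite{Hinich97}, with quasi-isomorphisms as weak equivalences and surjections as fibrations. A morphism $f$ of coalgebras is a \emph{weak equivalence} when $\Omega f$ is a quasi-isomorphism. We use the following results of \cite{V}, none of which depends on its Lemma~B.1.
\begin{itemize}
\item[(R1)] The functor $\Omega$ sends injections to cofibrations (Theorem~2.9).
\item[(R2)] The counit $\Omega\B A\to A$ is a quasi-isomorphism (Theorem~2.6). Hence the unit $Y\to\B\Omega Y$ is an injective weak equivalence.
\item[(R3)] If $X$ is quasi-free, the inclusion $\Prim X\to\Omega X$ is a quasi-isomorphism (Theorem~1.2).
\item[(R4)] Weak equivalences are quasi-isomorphisms (Proposition~2.5).
\end{itemize}
An \emph{$\infty$-epimorphism} is a morphism of quasi-free coalgebras which is onto on primitive elements.

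\subsection{Comodules and products}
A \emph{comodule} is an $\Sy$-module $N$, graded by non-negative weights, with a weight preserving right coaction $N\to N\circ\CC$. We write $\Prim N$ for the kernel of the reduced coaction. We call $N$ \emph{cofree} when $N\cong M\circ\CC$ for some $M$, differentials being forgotten. The cotensor product $N\cotens Y$ with a coalgebra is the equalizer of the two maps $N(Y)\rightrightarrows N(\CC(Y))$. It is left exact in $N$, and
\begin{equation}\label{eq:cotensor}
(M\circ\CC)\cotens Y\cong M(Y),\qquad N\cotens\CC(V)\cong N(V),\qquad N\cotens W=(\Prim N)(W)
\end{equation}
for $W$ trivial. The first isomorphism is given by $M(\Delta):M(Y)\to M(\CC(Y))$.

The \emph{derivative} $\partial N(k):=N(k+1)$ is such that $\partial N(Z)\otimes V$ is the part of $N(Z\oplus V)$ which is linear in $V$. It is a comodule through $N(Z\oplus V)\to N(\CC(Z\oplus V))\to N(\CC(Z)\oplus V)$. In the same way, the functor $Z\mapsto\CC(Z\oplus V)$ is a comodule
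$$N_V=\bigoplus_{n\ge0}\partial^n\CC\otimes_{\Sy_n}V^{\otimes n}\ .$$

\begin{lemm}\label{lem:product}
In both the dg and the graded setting, the product $Y\times\CC(V)$ is the subcoalgebra $N_V\cotens Y$ of $\CC(Y\oplus V)$.
\end{lemm}

\begin{proof}
The two maps $\CC(Y\oplus V)\rightrightarrows\CC(\CC(Y)\oplus V)$ are morphisms of coalgebras with a common retraction. Schur functors preserve such coreflexive equalizers, so $N_V\cotens Y$ is their equalizer among coalgebras. A morphism $Z\to\CC(Y\oplus V)$ amounts to a pair of maps $g:Z\to Y$ and $Z\to V$ of modules. It equalizes the two maps if and only if $\Delta_Yg=\CC(g)\Delta_Z$.
\end{proof}

\subsection{Enveloping algebras}
For a graded module $W$, composition at the marked input makes $U(W):=\partial(q\PP)(W)$ a connected weight graded associative algebra. It is the enveloping algebra of the free $q\PP$-algebra on $W$.

\begin{defi}
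The operad $\PP$ is \emph{$\partial$-Koszul} when $U(W)$ is Koszul for every $W$, that is when $\Tor_a^{U(W)}(\KK,\KK)$ is concentrated in weight $a$ for all $a$.
\end{defi}

For a comodule $N$, form the twisted composite product $N\circ_\kappa q\PP$, ignoring $d_\varphi$. Its differential raises the weight in $q\PP$ by one. Let $H^i(N)$ be its homology in $q\PP$-weight $i$. The equivalences below are the dual form of Khoroshkin's criterion \cite{Kho18}. The proposition is proved in Appendix~\ref{app}.

\begin{prop}\label{prop:cofree}
The operad $\PP$ is $\partial$-Koszul if and only if $H^i(\partial\CC)=0$ for all $i>0$, if and only if $\partial\CC$ is cofree. In this case, every $N_V$ is cofree, and $\Prim\partial^n\CC\to\partial^n\CC\circ_\kappa q\PP$ is a quasi-isomorphism for every $n\geq 0$, where $d_\varphi$ is ignored.
\end{prop}

\section{Fibrations of coalgebras}

\subsection{Main theorem}

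\begin{defi}
The \emph{fibre} of a morphism of coalgebras $p:X\to Y$ is the complex
$$V_p:=\ker(\Prim X\to\Prim Y)\ .$$
The morphism $p$ is \emph{relatively cofree} when $X$ is isomorphic, as a graded coalgebra over $Y$, to some $Y\times\CC(V)$. Such a morphism is \emph{exact} when $V_p\to\ker\Omega p$ is a quasi-isomorphism.
\end{defi}

A relatively cofree morphism is surjective. So an exact one yields a long exact sequence
$$\cdots\to H_n(V_p)\to H_n(\Omega X)\to H_n(\Omega Y)\to H_{n-1}(V_p)\to\cdots\ .$$
We first record what holds for all operads. Point~(1) is \cite[Theorem~2.1]{V}.

\begin{theo}\label{thm:model}
Let $\PP$ be a Koszul operad.
\begin{enumerate}
\item Injections and weak equivalences define a left proper combinatorial model structure on coalgebras. Its fibrant objects are the quasi-free coalgebras, and $\Omega\dashv\B$ is a Quillen equivalence.
\item The acyclic fibrations are, up to isomorphism, the projections $Y\times\CC(V)\to Y$ with $V$ an acyclic complex.
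\item Every fibration is relatively cofree. The converse holds when the target is quasi-free.
\end{enumerate}
\end{theo}

\begin{theo}\label{thm:main}
Let $\PP$ be a Koszul operad and consider the following assertions.
\begin{itemize}
\item[(a)] The operad $\PP$ is $\partial$-Koszul.
\item[(b)] Every relatively cofree morphism is exact.
\item[(c)] The model category of coalgebras is right proper.
\item[(d)] Every fibration is a pullback of an $\infty$-epimorphism.
\item[(e)] For every coalgebra $Y$ and every surjection of dg $\PP$-algebras $A\to\Omega Y$, the morphism $\B A\times_{\B\Omega Y}Y\to\B A$ is a weak equivalence.
\end{itemize}
Then the following holds.
\begin{enumerate}
\item Assertion \textup{(a)} implies the other four. It also implies that the fibrations are exactly the relatively cofree morphisms, and that there are generating cofibrations and generating acyclic cofibrations between finite dimensional coalgebras.
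\item If $\PP$ is homogeneous, the five assertions are equivalent.
\end{enumerate}
\end{theo}

Assertion (e) is the homotopical content of \cite[Lemma~B.1]{V}.

\subsection{Relatively cofree morphisms}
For a graded coalgebra $Z$, let $GZ:=Z\oplus dZ$ be the complex freely generated by $Z$. Extend the coproduct to a chain map $GZ\to\CC(GZ)$. The coalgebra axioms are equalities of chain maps which hold on $Z$, so they hold on $GZ$. The functor $G$ is left adjoint to the functor which forgets differentials, so the latter preserves limits.

Morphisms $\Omega GZ\to A$ correspond to graded morphisms $Z\to\CC(A)$, hence to linear maps $Z\to A$. Thus $\Omega GZ$ is isomorphic to the free algebra on an acyclic complex, and it is acyclic. Let $J$ be the set of morphisms $GZ\to GZ'$, where $Z\subset Z'$ runs over the inclusions of finite dimensional graded coalgebras. These morphisms are injective weak equivalences.

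\begin{lemm}\label{lem:relcofree}
For a morphism of coalgebras $p:X\to Y$, the following are equivalent.
\begin{enumerate}
\item It is relatively cofree.
\item As a graded morphism, it has the right lifting property with respect to injections of graded coalgebras.
\item It has the right lifting property with respect to $J$.
\item For every linear retraction $\pi:X\to V_p$, the morphism $(p,\pi):X\to Y\times\CC(V_p)$ of graded coalgebras is an isomorphism.
\end{enumerate}
\end{lemm}

\begin{proof}
Points (2) and (3) are equivalent by adjunction and by the consequence of (C2) noted above. Clearly (4) implies (1). Point (1) implies (2) because linear maps to $V$ extend along injections.

Assume (2) and put $j=(p,\pi)$. Lifting against $0\to W$, with $W$ trivial, shows that $\Prim X\to\Prim Y$ is onto. Since $\Prim(Y\times\CC(V_p))=\Prim Y\oplus V_p$, the morphism $j$ is bijective on primitive elements. It is injective by (C1), so (2) provides a retraction $r$ of $j$. Then $r$ is bijective on primitive elements too. So $r$ is injective, and it is inverse to $j$.
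\end{proof}

Relatively cofree morphisms are therefore stable under composition and pullback, and pullback does not change the fibre. The last argument of the proof also shows that $\infty$-epimorphisms are relatively cofree: the retraction $r$ exists there because $X$ is cofree as a graded coalgebra.

Conversely, let $p:X\to Y$ be relatively cofree with $Y$ quasi-free. Then $X$ is quasi-free and $p$ is an $\infty$-epimorphism. By (R3) and the five lemma,
\begin{equation}\label{eq:exact}
\text{a relatively cofree morphism with quasi-free target is exact.}
\end{equation}

\begin{lemm}\label{lem:trivfib}
A morphism $p:X\to Y$ has the right lifting property with respect to injections if and only if it is relatively cofree with acyclic fibre. It is then isomorphic to the projection $Y\times\CC(V_p)\to Y$, and it is a weak equivalence.
\end{lemm}

\begin{proof}
If $p$ has the lifting property, it is relatively cofree by Lemma~\ref{lem:relcofree}. Lifting against injections of trivial coalgebras, mapped to $Y$ by zero, shows that $V_p$ is acyclic.

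Conversely, acyclic complexes are injective objects. So we can choose the retraction $\pi:X\to V_p$ to be a chain map, and $(p,\pi)$ is then an isomorphism of dg coalgebras. The projection has the lifting property for the same reason.

For any complex $V$, Lemma~\ref{lem:product} shows that $\Omega(Y\times\CC(V))$ is the equalizer of $\Omega\CC(Y\oplus V)\rightrightarrows\Omega\CC(\CC(Y)\oplus V)$. These are morphisms of Schur functors in $V$. Hence
$$\Omega(Y\times\CC(V))=\bigoplus_{n\ge0}T_n\otimes_{\Sy_n}V^{\otimes n}$$
for some complexes $T_n$, with $T_0=\Omega Y$. The summands with $n\ge1$ are acyclic when $V$ is.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:model}}
We use Smith's theorem \cite[Theorem~1.7, Propositions~1.15 and~1.18]{Beke00}. It starts from a locally presentable category, a set $I$ of morphisms, and an accessible class of weak equivalences which is closed under retracts and satisfies two out of three. It yields a combinatorial model structure with generating cofibrations $I$ under two conditions: the $I$-injective morphisms are weak equivalences, and the acyclic $I$-cofibrations are stable under pushout and transfinite composition.

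Take for $I$ the injections between finite dimensional coalgebras, so that the $I$-cofibrations are the injections. The weak equivalences are accessible because $\Omega$ preserves filtered colimits. The first condition is Lemma~\ref{lem:trivfib}. The second holds by (R1), since $\Omega$ preserves colimits. All objects are cofibrant, so the structure is left proper. The functor $\Omega$ is left Quillen and creates the weak equivalences, so (R2) makes the adjunction a Quillen equivalence.

Point~(2) is Lemma~\ref{lem:trivfib}. Fibrations are relatively cofree because $J$ consists of acyclic cofibrations. For the converse, we use the following lemma.

\begin{lemm}\label{lem:retract}
Let $i:Z\to Z'$ be an acyclic cofibration, and suppose that every relatively cofree morphism with target $Z'$ is exact. Then $i$ has the left lifting property with respect to all relatively cofree morphisms.
\end{lemm}

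\begin{proof}
The small object argument gives $i=qj$, where $j$ is a relative $J$-cell complex and $q$ is relatively cofree. Then $q$ is an exact weak equivalence, so $V_q$ is acyclic. By Lemma~\ref{lem:trivfib}, $q$ lifts against $i$. Hence $i$ is a retract of $j$.
\end{proof}

Let $X\to Y$ be relatively cofree with $Y$ quasi-free, and consider a lifting problem against an acyclic cofibration $Z\to Z'$. The small object argument gives a relative $J$-cell complex $Z'\to Z''$ with $Z''$ quasi-free. Since $Y\to0$ is relatively cofree, $Z'\to Y$ extends to $Z''$. By \eqref{eq:exact} and Lemma~\ref{lem:retract} applied to $Z\to Z''$, there is a lift $Z''\to X$, which we restrict to $Z'$. This proves~(3). The case $Y=0$ describes the fibrant objects. \qed

\subsection{Fibre sequences}
The next proposition is the central step. The functor $-\times\CC(V)$ is only an equalizer, so in general it does not commute with passing to associated graded objects. Cofreeness of $N_V$ removes this difficulty.

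\begin{prop}\label{prop:exact}
If $\PP$ is $\partial$-Koszul, every relatively cofree morphism is exact.
\end{prop}

\begin{proof}
Let $p:X\to Y$ be relatively cofree with fibre $V$, and choose a retraction $\pi:X\to V$. The coalgebra $F:=X\times_Y0$ is quasi-free, with $\Prim F=V$. All filtrations below are increasing, indexed by $\mathbb N$ and exhaustive. So a filtered chain map is a quasi-isomorphism as soon as its associated graded map is.

\smallskip\noindent
\emph{Step 1: a filtration of $Y$.}
Refine the weight filtration by inserting $\{y\in F_nY\mid dy\in F_{n-1}Y\}$ between $F_{n-1}Y$ and $F_nY$, and choose an adapted homogeneous basis. For a basis element $y$, the elements $dy$ and $\bar\Delta y$ involve only finitely many basis elements, all from earlier stages. So we can recursively give $y$ a positive \emph{height} which exceeds the total height of each monomial of $dy$ and of $\bar\Delta y$. Filter $Y$ by height. Then $W:=\gr Y$ is a trivial coalgebra with zero differential, concentrated in positive heights.

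\smallskip\noindent
\emph{Step 2: a filtration of $X$.}
By Lemma~\ref{lem:product}, the map $\iota=\CC(p,\pi)\Delta$ identifies $X$ with the graded subcoalgebra $N_V\cotens Y$ of $\CC(Y\oplus V)$. Give height $0$ to $\CC$ and $V$, and give $X$ the induced filtration. A subspace with the induced filtration is a filtered direct summand, so $\Delta:X\to\CC(X)$ is filtered.

The maps $(p,\pi)$ and $(p,\pi)d=(dp,\pi d)$ from $X$ to $Y\oplus V$ are filtered, because $p$ is filtered and $V$ has height $0$. Therefore $\iota d=\CC(p,\pi)\,d_{\CC(X)}\,\Delta$ is filtered, that is, $d$ preserves the filtration of $X$. So $\gr X$ is a dg coalgebra, with $\gr_0X=F$.

The projection $\gr X\to F$ and $\gr p$ define a morphism of dg coalgebras
$$\gr X\longrightarrow F\times W\ .$$
On graded coalgebras, it is the canonical map $\gr(N_V\cotens Y)\to N_V\cotens W$. By Proposition~\ref{prop:cofree}, $N_V\cong M\circ\CC$ for some $M$. Then $N_V\cotens Y$ is the image of $M(\Delta_Y):M(Y)\to M(\CC(Y))$. This map is filtered, and the counit of $\CC$ gives it a filtered retraction. So $\gr(N_V\cotens Y)$ is the image of $M(\Delta_W)$, which is $N_V\cotens W$. Hence $\gr X\cong F\times W$.

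Filter the cobar constructions by total height, so that $\gr\Omega X=\Omega\gr X$. The graded section $(\id,0):Y\to Y\times\CC(V)$ of $p$ is filtered, so $\gr\ker\Omega p=\ker\Omega(\gr p)$. It is thus enough to prove that $F\times W\to W$ is exact.

\smallskip\noindent
\emph{Step 3: the case of a product.}
The projection $F\times\B\Omega W\to\B\Omega W$ is exact by \eqref{eq:exact}, and $W\to\B\Omega W$ is a weak equivalence. By the five lemma, it remains to show that
$$j:F\times W\longrightarrow F\times\B\Omega W$$
is a weak equivalence. On graded modules, $j$ is the inclusion $(\Prim N_V)(W)\subset\CC(\PP(W)\oplus V)$.

Filter both sides by the weight in $\CC$ plus the number of generators of $\PP$. The differential $d_\varphi$ lowers this filtration. So do the structure maps of $F$ other than $d_V$, since they consume a positive weight of $\CC$. As $\gr\PP=q\PP$, the map $\gr j$ is
$$\bigoplus_{n\ge0}(\Prim\partial^n\CC)(W)\otimes_{\Sy_n}V^{\otimes n}\longrightarrow\bigoplus_{n\ge0}(\partial^n\CC\circ_\kappa q\PP)(W)\otimes_{\Sy_n}V^{\otimes n}\ .$$
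It is a quasi-isomorphism by Proposition~\ref{prop:cofree}.

Finally, filter the two cobar constructions by the sum of the filtration degrees of their coalgebra factors. The twisting part of the cobar differential removes one cogenerator of $\CC$ from a factor, so it lowers this filtration. Thus $\gr\Omega j=\PP(\gr j)$, which is a quasi-isomorphism by the K\"unneth formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}--(1)}
Proposition~\ref{prop:exact} says that (a) implies (b). We deduce everything else from (b).

By Lemma~\ref{lem:retract}, relatively cofree morphisms lift against all acyclic cofibrations. So they are the fibrations, and $J$ is a set of generating acyclic cofibrations. Both $I$ and $J$ consist of morphisms between finite dimensional coalgebras.

A fibration and its pullback have the same fibre, and both are exact. The five lemma, applied to their long exact sequences, gives (c). Assertion (c) implies (e), since $\B$ preserves fibrations and the unit is a weak equivalence.

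Assertion (d) is the case $Y'=\B\Omega Y$ of the following proposition.

\begin{prop}
Assume \textup{(b)}. For any acyclic cofibration $Y\to Y'$, every fibration $p:X\to Y$ is the pullback of a fibration with target $Y'$.
\end{prop}

\begin{proof}
Factor $X\to Y'$ into an acyclic cofibration $X\subset X'$ and a fibration $p':X'\to Y'$. By exactness, the inclusion $V_p\subset V_{p'}$ is a quasi-isomorphism. So $V_{p'}=V_p\oplus D$ for an acyclic subcomplex $D$. Since $X\cap V_{p'}=V_p$, we have $X\cap D=0$.

The complex $D$ is injective, so there is a chain map $\theta:X'\to D$ which is zero on $X$ and the identity on $D$. Choose a linear retraction $\pi:X'\to V_p$ which vanishes on $D$. By Lemma~\ref{lem:relcofree},
$$(p',\pi,\theta):X'\longrightarrow Y'\times\CC(V_p)\times\CC(D)$$
is an isomorphism of graded coalgebras. Its last component is a morphism of dg coalgebras.

Put $X'':=X'\times_{\CC(D)}0$. This dg subcoalgebra of $X'$ contains $X$, and its graded coalgebra is $Y'\times\CC(V_p)$. So $X''\to Y'$ is a fibration. The map $\pi$ identifies both $X$ and $X''\times_{Y'}Y$ with $Y\times\CC(V_p)$. Hence $X\to X''\times_{Y'}Y$ is an isomorphism.
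\end{proof}

\section{Obstructions to properness}

Theorem~\ref{thm:main}--(2) follows from the implications just proved and from the two propositions of this section.

\subsection{Pullbacks of the unit}

\begin{prop}\label{prop:necessary}
Let $\PP$ be a Koszul operad satisfying \textup{(e)}. Then $\Prim\partial\CC\to\partial\CC\circ_\kappa\PP$ is a quasi-isomorphism, where both differentials include $d_\varphi$. If $\PP$ is homogeneous, it is $\partial$-Koszul.
\end{prop}

\begin{proof}
Let $W$ be a graded module, seen as a trivial coalgebra. Let $A=\PP(W)\times\KK v$, where $\KK v$ is a trivial algebra, and apply (e) to $A\to\PP(W)=\Omega W$. The morphism
$$W\times\CC(\KK v)\longrightarrow\B\PP(W)\times\CC(\KK v)=\B A$$
is a weak equivalence, hence a quasi-isomorphism by (R4). It splits according to the degree in $v$. By Lemma~\ref{lem:product} and \eqref{eq:cotensor}, its linear part is $(\Prim\partial\CC)(W)\to(\partial\CC\circ_\kappa\PP)(W)$. As $W$ is arbitrary, the first claim follows. In the homogeneous case, it says that $H^i(\partial\CC)=0$ for $i>0$.
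\end{proof}

\subsection{Extension of fibrations}

\begin{prop}
Let $\PP$ be a homogeneous Koszul operad which is not $\partial$-Koszul. There is a fibration $p$ such that $H(V_p)\to H(\ker\Omega p)$ is not injective. Such a fibration is not a pullback of an $\infty$-epimorphism.
\end{prop}

\begin{proof}
If $p$ is a pullback of an $\infty$-epimorphism $p'$, the composite $V_p\to\ker\Omega p\to\ker\Omega p'$ is a quasi-isomorphism by \eqref{eq:exact}. So the second claim follows from the first.

Put $N=\partial\CC$ and $M=\Prim N$. Lemma~\ref{lem:comodule} gives an exact sequence of comodules
$$0\to N\to M\circ\CC\to N''\to0\ ,$$
where $N''\neq0$. Let $w$ be the lowest weight of $N''$, let $T$ be its component of weight $w$, and choose $r$ with $T(r)\ne0$. We have $r\ge1$, since $N(0)=M(0)$.

\smallskip\noindent
\emph{Step 1: the base.}
Let $W$ be the trivial coalgebra with basis $a_1,\dots,a_r$ in degree $0$. For $L\subset\{1,\dots,r\}$, set
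$$Y_L:=\B\Omega W\oplus\bigoplus_{i\in L}\KK a_i',\qquad \bar\Delta a_i'=0,\quad da_i'=a_i\ .$$
We grade all objects by the total weight in $\CC$ and $\PP$, and by the multidegree in $a_1,\dots,a_r$. Here $a_i'$ has weight $0$ and the multidegree of $a_i$. Put $\mathbf 1=(1,\dots,1)$. Since $\B\Omega W=(\CC\circ_\kappa\PP)(W)$, the homology of $Y_L$ is spanned by the $a_i$ with $i\notin L$.

There is an exact sequence of complexes
\begin{equation}\label{eq:left}
0\to N\cotens Y_L\to M(Y_L)\to N''(Y_L)\ .
\end{equation}
The last term vanishes in weights less than $w$. In weight $w$ and multidegree $\mathbf 1$, it is $\bigoplus_{K\subset L}T_K$, where $T_K$ is the shifted copy of $T(r)$ in which exactly the variables indexed by $K$ are primed. This complex is acyclic for $L\neq\emptyset$, as it has a tensor factor $\KK a_i'\to\KK a_i$.

As a graded coalgebra, $Y_L$ is the direct sum of $\B\Omega W$ and of the trivial coalgebras $\KK a_i'$. So the image of $M(Y_L)$ in $\bigoplus_{K\subset L}T_K$ has the form $\bigoplus_{K\subset L}S_K$, where $S_K\subset T_K$ does not depend on $L$. The second formula of \eqref{eq:cotensor} gives $S_\emptyset=T_\emptyset$, because $\B\Omega W$ is quasi-free. The third gives $S_{\{1,\dots,r\}}=0$, because only the trivial coalgebra spanned by the $a_i'$ contributes to it.

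Choose $L$ minimal with $S_L\ne T_L$. It is not empty. Fix $i\in L$ and put $Y=Y_L$. The quotient of the acyclic complex $\bigoplus_{K\subset L}T_K$ by $\bigoplus_{K\subset L}S_K$ is $T_L/S_L\ne0$, with zero differential. So $\bigoplus_{K\subset L}S_K$ is not acyclic. On the other hand, $H(M(Y))=M(H(Y))$ vanishes in every multidegree involving $a_i$. From \eqref{eq:left}, we conclude:
\begin{itemize}
\item[$\diamond$] in weights less than $w$, the complex $N\cotens Y$ is acyclic in every multidegree involving $a_i$;
\item[$\diamond$] in weight $w$ and multidegree $\mathbf 1$, it is not acyclic.
\end{itemize}

\smallskip\noindent
\emph{Step 2: a class in the cobar construction.}
Let $X=Y\times\CC(\KK v)$, further graded by the degree in $v$. Its components of degree $0$ and $1$ in $v$ are $Y$ and $(N\cotens Y)\otimes v$. Let the subscript $\delta$ stand for weight $w$, multidegree $\mathbf 1$ and degree $1$ in $v$. By Step~1, $H(X)_\delta\neq0$.

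The kernel of the projection $(\Omega X)_\delta\to X_\delta$ has a finite filtration by the weight of the outer operation of $\PP$. The homology of its associated graded complex is $\bar\PP(H(X))_\delta$. Each monomial of this module has a factor in $H(X)$ which involves $a_i$, has weight less than $w$, and has degree at most $1$ in $v$. By Step~1, this factor is zero. Hence $H(\Omega X)_\delta\cong H(X)_\delta$. Choose a homogeneous cycle $\xi\in(\Omega X)_\delta$ whose image $x\in X_\delta$ is not a boundary.

\smallskip\noindent
\emph{Step 3: the fibration.}
Let $D$ be the complex with basis $e',e$ and $de'=e$, placed in grading $\delta$, with $|e'|=|x|$. Choose a chain map $f:X\to D/\KK e$ which respects all gradings and sends $x$ to $e'$. Let $X_1\to X$ be the pullback of the $\infty$-epimorphism $\CC(D)\to\CC(D/\KK e)$ along the morphism induced by $f$. The composite $p:X_1\to X\to Y$ is a fibration. Its fibre is $\KK v\oplus\KK e$, and it has zero differential because $v$ and $e$ have different multidegrees.

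As a graded coalgebra, $X_1=X\times\CC(\KK e)$. The only monomial of $(\Omega X_1)_\delta$ which involves $e$ is $e$ itself. So there is an exact sequence
$$0\to\KK e\to(\Omega X_1)_\delta\to(\Omega X)_\delta\to0\ .$$
The chain map $\Omega X_1\to X_1\to\CC(D)\to D$ sends it to $0\to\KK e\to D\to D/\KK e\to0$. The connecting homomorphism therefore sends $\xi$ to $e$. So $e$ is a boundary in $(\Omega X_1)_\delta$. This complex lies in $\ker\Omega p$, since it has degree $1$ in $v$.
\end{proof}

\section{Examples}

\subsection{Classical operads}
For commutative, Lie and associative algebras, $U(W)$ is $S(W)$, $T(W)$ and $T(W)\otimes T(W)^{\mathrm{op}}$ respectively. These algebras are Koszul. More generally, for a finitely generated binary homogeneous operad, $\partial\CC$ is cofree if and only if $\partial\PP^!$ is a free right $\PP^!$-module. Khoroshkin \cite{Kho18} shows that this holds when $\PP^!$ is the pre-Lie or the Zinbiel operad, and that it fails when $\PP^!$ is the Poisson, the permutative or the Leibniz operad.

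Now present any augmented operad $\PP$ with its whole augmentation ideal as space of generators. This presentation is Koszul, and $\CC$ is the bar construction of $\PP$ \cite[Section~1.6]{V}. Here $U(W)$ is concentrated in weights $0$ and $1$, so it is Koszul. Theorem~\ref{thm:main} gives the following.

\begin{coro}
The model category of coalgebras is proper, and its fibrations are the relatively cofree morphisms, when $\PP$ is the commutative, Lie, associative, permutative or Leibniz operad. The same holds for coalgebras over the bar construction of any augmented operad. The model category is not right proper when $\PP$ is the Poisson, pre-Lie or Zinbiel operad.
\end{coro}

The simplest failure of (e) is close to an example of Rezk on nilpotent algebras \cite[Section~2]{Rezk02}. Let $\PP$ be the free operad on a binary operation without symmetry, and let $W=\KK$. Then $\CC=\I\oplus sE$ and $\partial\CC\cotens Y=\KK\oplus(sE(2)\otimes\Prim Y)$. The part of $W\times\CC(\KK v)$ which is linear in $v$ has dimension $3$. That of $\B\Omega W\times\CC(\KK v)$ is infinite dimensional, with zero differential.

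\subsection{Batalin--Vilkovisky algebras}
Give the Batalin--Vilkovisky operad the Koszul presentation of \cite{GCTV12}, by a product of degree $0$ and by a bracket and a unary operator of degree $1$.

\begin{prop}
For this operad, the model category of coalgebras is not right proper.
\end{prop}

\begin{proof}
Let $t$ record the internal degree, that is the homological degree minus the weight in $\CC$. The differential of $\partial\CC\circ_\kappa\PP$ preserves it. The Poincar\'e polynomials of $\PP(1)$, $\PP(2)$ and $\PP(3)$ are $h_0=1+t$, $h_1=(1+t)^3$ and $h_2=(1+t)^4(1+2t)$. By the resolution \eqref{eq:resolution} below, the exponential series of Euler characteristics of $\partial\CC\circ_\kappa\PP$ is inverse to the series of $\partial\PP$. In arity $2$, this gives
$$2h_1^2/h_0^3-h_2/h_0^2=(1+t)^2\ .$$
So there is homology in arity $2$ and internal degree $2$.

However, $\Prim\partial\CC$ vanishes there. Indeed, it is dual to the quotient of $\partial\CC^*$ by the right action of the augmentation ideal of $\CC^*$. In $q\PP$, the unary operator is a derivation of both binary operations. So in $\CC^*$ its dual moves across every binary vertex, up to sign, and can be brought to an unmarked input. Primitive elements of arity $2$ therefore involve no unary operator. In internal degree $2$, this leaves the Jacobi relation. It is not primitive, since it contains the bracket of the two unmarked inputs. Proposition~\ref{prop:necessary} concludes the proof.
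\end{proof}

\subsection{Poisson algebras}

\begin{theo}\label{thm:poisson}
Let $\PP$ be the Poisson operad and let $W=\KK^3$ be a trivial coalgebra in degree $0$. There is a relatively cofree morphism $X\to W$ which is not a fibration.
\end{theo}

Its underlying graded morphism is that of a projection $W\times\CC(V)\to W$, which is a fibration.

\begin{proof}
\emph{The fibre.}
The weight one part $U_1$ of $U=U(W)$ is spanned by $m_a=a\cdot-$ and $h_a=\{a,-\}$, for $a\in W$. The product $U_1\otimes U_1\to U_2$ is onto, because
$$m_{ab}=m_am_b,\quad m_{\{a,b\}}=[h_a,m_b],\quad h_{ab}=m_ah_b+m_bh_a,\quad h_{\{a,b\}}=[h_a,h_b]\ .$$
Since $\PP(3)$ is the regular representation, $\dim U_2=27$. So the kernel $\rho$ of this product has dimension $36-27=9$. It is thus spanned by the elements $[m_a,m_b]$ and $[h_a,m_b]+[h_b,m_a]$. The algebra $V:=T(U_1)/(\rho)$ is the enveloping algebra of the Lie algebra $\mathfrak g$ with the same presentation. In particular, it is a weight graded domain.

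For a basis $a,b,c$ of $W$, put
$$z=[h_a,[h_b,m_c]]+[h_b,[h_c,m_a]]+[h_c,[h_a,m_b]]\in U_1^{\otimes3}\ .$$
It vanishes in $U$ by the Jacobi identity, but not in $V$. Indeed, $\mathfrak g$ maps to the semidirect product of the free Lie algebra on $W$ with its module $(T(W)\otimes W)/(T(W)\otimes S^2W)$. There $z$ becomes $a\otimes b\wedge c+b\otimes c\wedge a+c\otimes a\wedge b\neq0$. Comparing highest weights, we see that
\begin{equation}\label{eq:nosolution}
(1-z)v=1\quad\text{has no solution }v\in V.
\end{equation}

\emph{The morphism.}
Place $V$ in degree $0$. Define a commutative product and a skew bracket on $W\oplus V$: they vanish on $W\otimes W$ and on $V\otimes V$, and on $W\otimes V$ they are given by the left action of $U_1$. This is not a Poisson algebra, but the formula for the bar differential still defines a coderivation $d$ of $\CC(W\oplus V)$. It preserves the degree in $V$.

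Let $X=W\times\CC(V)$ as a graded coalgebra. It is the largest subcoalgebra of $\CC(W\oplus V)$ whose image in $\CC(W)$ lies in $W$. The subcoalgebra $X+dX$ has the same property, so $dX\subset X$. The coderivation $d^2$ is determined by its projection to $W\oplus V$. This projection can only be non-zero on elements of weight $2$ which are linear in $V$. In $X$, these form the space $\rho\otimes V$ by \eqref{eq:cotensor}, and $\rho$ acts by zero on $V$. Hence $d^2=0$ on $X$, and $X\to W$ is a relatively cofree morphism of coalgebras.

\emph{The lifting problem.}
Fix a basis of $U_1$. Let $\omega$ run over the words of length at most $3$ in this basis, and let $g$ denote a letter. Let $Z=W\oplus\KK u$ be trivial, in degree $0$. Form $Z'$ by adjoining primitive cycles $x_\omega$ of degree $0$, and elements $y$ and $y_\omega$ of degree $1$, for $\omega\ne\emptyset$. Their differentials and coproducts are the linear and the quadratic parts of the following formulas in $\Omega Z'$:
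$$dy_{g\omega}=x_{g\omega}-g\cdot x_\omega,\qquad dy=x_\emptyset-x_z-u\ ,$$
where $x_z$ is defined by linearity. This is a coalgebra, because the right-hand sides involve only primitive cycles.

Set $t_\emptyset=0$ and $t_{g\omega}=y_{g\omega}+g\cdot t_\omega$. Then $dt_\omega=x_\omega-\omega\cdot x_\emptyset$. Since $z\cdot x_\emptyset=0$, we get $d(y+t_z)=x_\emptyset-u$. By a triangular change of generators, $\Omega Z'$ is free on $Z$, on the elements $y_\omega$ and $y+t_z$, and on the differentials of these elements. So $Z\to Z'$ is an acyclic cofibration.

Map $Z\to X$ by the identity of $W$ and by $u\mapsto1\in V$. Map $Z'\to W$ by killing $u$ and all the adjoined elements. Suppose that a lift $Z'\to X$ exists. It sends $x_\omega$ to some $v_\omega\in V$. Compatibility with the differentials on $y_{g\omega}$ and on $y$ reads
$$v_{g\omega}=g\,v_\omega,\qquad v_\emptyset-v_z=1\ .$$
Hence $(1-z)v_\emptyset=1$, which contradicts \eqref{eq:nosolution}.
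\end{proof}

\appendix

\section{Cofree comodules}\label{app}

The differential $d_\varphi$ is ignored in this appendix.

\begin{lemm}\label{lem:comodule}
Let $N$ be a comodule and put $M=\Prim N$. There is an embedding $N\subset M\circ\CC$ which extends the identity of $M$, and $H^0(N)=M$. If $H^1(N)=0$, this embedding is an isomorphism. If $N$ is cofree, then $H^i(N)=0$ for all $i>0$.
\end{lemm}

\begin{proof}
For any $M'$, the complex $(M'\circ\CC)\circ_\kappa q\PP=M'\circ(\CC\circ_\kappa q\PP)$ has homology $M'$, by the K\"unneth formula. This proves the last assertion.

A weight preserving retraction $N\to M$ induces a morphism of comodules $N\to M\circ\CC$. Its kernel has no non-zero primitive element. So the kernel vanishes, because the elements of lowest weight in a comodule are primitive. It follows that $H^0(N)=N\cap H^0(M\circ\CC)=M$.

Let $N''$ be the cokernel. The functor $-\circ_\kappa q\PP$ is exact, and the long exact sequence gives $H^1(N)\cong H^0(N'')=\Prim N''$. So $H^1(N)=0$ forces $N''=0$.
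\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cofree}]
The part of $(\CC\circ_\kappa q\PP)(W\oplus\KK v)$ which is linear in $v$ is a complex
\begin{equation}\label{eq:resolution}
(\partial\CC\circ q\PP)(W)\otimes U(W)
\end{equation}
with homology $\KK$. Graded by the weight in $\CC$, it is a resolution of $\KK$ by free right $U(W)$-modules. Applying $-\otimes_{U(W)}\KK$ gives $(\partial\CC\circ_\kappa q\PP)(W)$. So $H^i(\partial\CC)(W)$ is the sum over $a$ of the components of weight $a+i$ of $\Tor_a^{U(W)}(\KK,\KK)$. With Lemma~\ref{lem:comodule}, this proves the two equivalences.

Suppose that $\partial\CC\cong M_1\circ\CC$ and that $\partial^n\CC\cong M_n\circ\CC$. The chain rule gives isomorphisms of comodules
$$\partial^{n+1}\CC\cong(\partial M_n\circ\CC)\otimes\partial\CC\cong(\partial M_n\otimes M_1)\circ\CC\ ,$$
where $\otimes$ is the pointwise tensor product of Schur functors, with the diagonal coaction. By induction, every $\partial^n\CC$ is cofree, and Lemma~\ref{lem:comodule} gives the quasi-isomorphisms. Finally, $H^1(N_V)=\bigoplus_nH^1(\partial^n\CC)\otimes_{\Sy_n}V^{\otimes n}=0$, so $N_V$ is cofree.
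\end{proof}

\end{document}
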